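# Phase-independent switching of an exciton-polariton spin memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The reliability of polariton spin switching is studied analytically in the exciton–photon–reservoir model, for control pulses of unknown phase. A strong pulse of amplitude $A$ that is not purely circular builds a reservoir of order $A^{4/5}$. If the reservoir lives more than $5/2$ times as long as the cavity field, all such pulses send the system onto a single orbit, whatever their phase and polarization and whatever the stored state. The ratio $5/2$ is sharp. For a slow reservoir, this orbit ends in the bright linearly polarized state. We then construct shaped pulses that reach the linear state and both circular states for all phases, with no condition on the lifetime ratio. The required inequalities hold for the published material parameters of the spin memory experiment.

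## 1. INTRODUCTION

Spin-dependent interactions give a driven polariton mode several steady states of different polarization [1,2]. Cerna et al. [3] turned this into a three-state memory written by ultrafast pulses. Its description requires a non-radiative reservoir fed by the pairing of opposite spins into biexcitons [4]. The pulses are not phase-locked to the cw laser, and the phase-averaged simulations of Ref. [3] showed switching errors. Léger [5] examined these errors with numerical phase portraits. He concluded that the reservoir makes strong pulses more reliable, and that the linear state is best written by a pulse polarized along the cw laser, other linear directions giving fluctuating outcomes. Uvarov et al. [6] later mapped the outcome numerically for spinless polaritons without a reservoir. They found random regions alternating with phase-independent ones as the amplitude grows.

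In this work, reliability is established for all phases at once. We determine the reservoir left by a strong pulse (Theorem 1) and the lifetime ratio beyond which it erases the phase (Theorem 2). Alignment with the cw polarization turns out to be unnecessary. We identify the final state for a slow reservoir (Theorem 3) and give phase-independent protocols for all three bright states (Theorem 4).

The overshoot of the resonance and its return as the reservoir decays were described qualitatively in Refs. [3,5]. The cube-root response of a driven Kerr mode is used in Ref. [6], and switching by a Stark shift was proposed in Ref. [7]. Section 4 uses averaging [8] and the quasi-static deformation method [9]. To our knowledge, the exponent $4/5$, the ratio $5/2$ and the guarantees below are new.

## 2. From the spinor equations to the bright states

### 2.1 The driven system

As in Ref. [5], excitons $\chi_\pm$ and photons $\varphi_\pm$ have a common linewidth $\gamma$, and we omit the counter-polarized shift $\alpha_2$ and the linear polarization splitting. Put $I_\pm=|\chi_\pm|^2$, $g=\Omega/2$, $\alpha=\alpha_1$ and $\kappa=\alpha_R\beta/\gamma_R$. Let $b=\alpha_Rn_R\ge0$ be the reservoir blueshift. In the frame of the cw laser,

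$$\dot\chi_\pm=-\mu_\pm\chi_\pm-ig\varphi_\pm,\qquad \mu_\pm=\tfrac\gamma2+\beta(I_\mp+S_\mp)+i\big[\Delta_x+\alpha(I_\pm+2S_\pm)+b\big],\tag{1}$$

$$\dot\varphi_\pm=-(\tfrac\gamma2+i\Delta_c)\varphi_\pm-ig\chi_\pm+F_\pm+U_\pm(t),\tag{2}$$

$$\dot b=-\gamma_R\big[b-\kappa(I_++S_+)(I_-+S_-)\big]+R.\tag{3}$$

Here $F$ is the cw pump and $U$ is the control pulse. **The physical model is $S_\pm=R=0$.** The auxiliary inputs $S_\pm,R\ge0$ will emerge from averaging in Section 4.

All rates and interaction constants are positive. We assume $\Delta_x=\omega_x-\omega_F\ge0$, $\Delta_c=\omega_c-\omega_F\ge\gamma/2$ and $\alpha_R\le3\alpha/2$. Thus the laser lies below both bare resonances and the reservoir interaction is not dominant.

Write $Z=(\chi_+,\chi_-,\varphi_+,\varphi_-)$ and $X=(Z,b)$. Then

$$\frac{d|Z|}{dt}\le-\frac\gamma2|Z|+|F|+|U|,\qquad \dot b\ge-\gamma_Rb.\tag{4}$$

Solutions exist for all positive times. For $U=0$ the fields enter, and then stay in, the ball $\mathcal B$ of radius $\rho=1+2|F|/\gamma$.

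### 2.2 Steady states and their stability

Take a linear pump, $F_+=F_-=F_0>0$, and define

$$L=\Delta_c^2+\frac{\gamma^2}4,\quad \Gamma=\frac\gamma2\Big(1+\frac{g^2}L\Big),\quad d=\frac{g^2\Delta_c}L-\Delta_x,\quad P=\frac{g^2F_0^2}L .$$

We suppose $d>0$, which places the laser above the lower polariton. Eliminating the photons shows that the stationary fields at fixed $b$ and $S_\pm$ correspond one-to-one to the solutions of

$$I_\pm\big\{[\Gamma+\beta(I_\mp+S_\mp)]^2+D_\pm^2\big\}=P,\qquad D_\pm=\alpha(I_\pm+2S_\pm)+b-d.\tag{5}$$

A linear system is called Hurwitz when all its eigenvalues have negative real part.

**Lemma 1.** Let $\ell\ge0$, $\tilde\Delta=\Delta-g^2\Delta_c/L\ge0$ and $|\zeta|^2\le\ell^2+\tilde\Delta^2$. Then the following system is Hurwitz:

$$\dot w=-(\tfrac\gamma2+\ell+i\Delta)w-\zeta w^*-igv,\qquad \dot v=-(\tfrac\gamma2+i\Delta_c)v-igw .$$

*Proof.* For $\zeta=0$ the norm decays. By continuity in $\zeta$, it suffices to exclude an eigenvalue $i\omega$ with $\omega\ge0$. Such an eigenvalue requires $p(\omega)p(-\omega)^*=|\zeta|^2$, where

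$$p(\omega)=\tfrac\gamma2+\ell+i(\Delta+\omega)+\frac{g^2}{\gamma/2+i(\Delta_c+\omega)} .$$

The numbers $p(\pm\omega)$ then have the same argument. Since $\operatorname{Re}p(-\omega)\ge\operatorname{Re}p(\omega)>\ell$, we get $|\zeta|^2\ge|p(\omega)|^2$. Since $\Delta_c\ge\gamma/2$, $\operatorname{Im}p$ increases on $\omega\ge0$, starting from $\tilde\Delta$. Hence $|\zeta|^2>\ell^2+\tilde\Delta^2$, a contradiction. ∎

Let $I_0>0$ solve $\alpha I_0+\kappa I_0^2=d$. Under the condition

$$P>I_0(\Gamma+\beta I_0)^2,\tag{L1}$$

the physical model has exactly one steady state with $I_+=I_-=I_L$ and $D_\pm=D_L>0$. Indeed, with $b=\kappa I^2$, the left side of (5) increases for $I\ge I_0$. We call this bright linear state $X_L$, and put $b_L=\kappa I_L^2$.

If $b$ is frozen, the same monotonicity gives a smooth symmetric branch with $D>0$ and decreasing intensity $I(b)$. It extends from slightly below $b_L$ to infinity. Perturbations with equal spin components obey Lemma 1 with

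$$\ell=2\beta I,\qquad\tilde\Delta=D+\alpha I,\qquad|\zeta|^2=(\alpha^2+\beta^2)I^2 .$$

The whole branch is therefore Hurwitz in the symmetric subspace.

Antisymmetric perturbations of $X_L$ do not couple to the reservoir. They have the same $\tilde\Delta$ and $|\zeta|$, with $\ell=0$. They decay if

$$D_L(D_L+2\alpha I_L)\ge\beta^2I_L^2.\tag{L2}$$

### 2.3 Large and slowly varying blueshifts

A large blueshift decouples the excitons. For any pump $F$, let $\varphi^\infty_\pm=F_\pm/(\gamma/2+i\Delta_c)$ and $Z_\infty=(0,0,\varphi_+^\infty,\varphi_-^\infty)$.

**Lemma 2.** Let $U=0$, and let $S_+=S$ and $S_-\le C_0$ be constant. Suppose $S+b\ge1$ and $|\dot b|\le C_0(S+b)$. Then fields in $\mathcal B$ satisfy

$$|Z(t)-Z_\infty|\le|Z(t_1)-Z_\infty|e^{-\gamma(t-t_1)/2}+\frac{C}{\min_{[t_1,t]}(S+b)},\tag{6}$$

with $C$ independent of $S$ and $b$. If $b$ is frozen and $S+b$ is large enough, one equilibrium attracts all of $\mathcal B$ uniformly.

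*Proof.* Put $\mu_+^0=i(2\alpha S+b)$ and $\mu^0_-=\beta S+ib$, so that $\mu_\pm-\mu_\pm^0$ is bounded. The variables $w=\chi+ig\varphi^\infty/\mu^0$ and $v=\varphi-\varphi^\infty$ obey

$$\dot w=-\mu w-igv+O\big((S+b)^{-1}\big),\qquad\dot v=-(\tfrac\gamma2+i\Delta_c)v-igw+O\big((S+b)^{-1}\big).$$

Since $\operatorname{Re}\mu\ge\gamma/2$, this gives (6).

The nonlinear terms of (1) are cubic in $\chi$. Two solutions with the same $b$ therefore satisfy

$$\frac{d}{dt}|Z-Z'|\le\Big[-\frac\gamma2+C\big(|\chi|^2+|\chi'|^2\big)\Big]|Z-Z'|.\tag{7}$$

For large frozen $S+b$, (6) makes the bracket smaller than $-\gamma/4$ after a fixed time. This proves the last claim. ∎

We also need the standard estimate for slow parameters [10]. Let $Z(\xi)$ be a smooth family of Hurwitz equilibria over a compact parameter set, with Jacobians $M(\xi)$. Solve $M^TQ+QM=-1$ and put $z=Z-Z(\xi)$ and $V=\langle z,Qz\rangle$. For small $z$,

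$$\dot V\le-\tfrac12|z|^2+C|\dot\xi||z|.\tag{8}$$

Any sufficiently thin tube $V\le r^2$ is thus invariant when $\xi$ moves slowly enough.

## 3. Strong pulses and reservoir formation

In this section $S_\pm=R=0$. The pump $F$ is arbitrary until Section 3.3.

### 3.1 Size of the reservoir

Consider a pulse $U_\pm=Ae^{i\theta_\pm}u_\pm(t)$, with $u$ bounded and supported in $[0,T]$. A delta function at $t=0$ may be added to $u$. The two phases $\theta_\pm$ are arbitrary, so both the optical phase and the polarization direction may change from shot to shot. Let

$$f_\pm(t)=\int_0^te^{-(\gamma/2+i\Delta_c)(t-s)}u_\pm(s)\,ds$$

be the response of the empty cavity. We call the pulse *non-circular* if $f_+f_-$ is not identically zero on $[0,T]$. This includes every pulse of fixed linear or elliptical polarization.

The state before the pulse lies in a fixed compact set $K$. The constants $c,C>0$ may depend on the material, the pump, $u$ and $K$. They never depend on $A$, on $\theta_\pm$ or on the state chosen in $K$.

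A heuristic argument suggests the answer. A large blueshift gives $|\chi|\sim gA/b$, so $\dot b\sim A^4/b^4$ and $b\sim A^{4/5}$. The proof must also control the free oscillations of the excitons.

**Theorem 1.** For a non-circular pulse and all large $A$,

$$cA^{4/5}\le b(T)\le CA^{4/5}.$$

*Proof.* Put $m(t)=1+Ae^{-\gamma t/2}$. By (2) and (4), $|\varphi|+|\dot\varphi|\le Cm$ for $t>0$. We repeatedly use

$$\int_0^te^{-r(t-s)}m(s)^q\,ds\le\frac{m(t)^q}{r-q\gamma/2}\qquad(r>q\gamma/2).\tag{9}$$

*Exciton amplitude.* For each spin define

$$E_\pm=\tfrac\alpha2I_\pm^2+(\Delta_x+b)I_\pm+2g\operatorname{Re}(\chi_\pm^*\varphi_\pm).$$

Dropping the index of that spin, (1) gives

$$\dot E=-(\tfrac\gamma2+\beta I_\mp)N+\dot bI+2g\operatorname{Re}(\chi^*\dot\varphi),$$

where

$$N=2E+\alpha I^2-2g\operatorname{Re}(\chi^*\varphi)=E+\tfrac32\alpha I^2+(\Delta_x+b)I .$$

Use the first form of $N$ with $\gamma/2$ and the second with $\beta I_\mp$. The term $\dot bI\le\alpha_R\beta I_\mp I^2$ is absorbed because $\alpha_R\le3\alpha/2$. Moreover, $Cm|\chi|-\frac12\gamma\alpha|\chi|^4\le C'm^{4/3}$. Whenever $E\ge0$ we thus have

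$$\dot E\le-\gamma E-\beta bI_+I_-+Cm^{4/3}.\tag{10}$$

The positive part $E^+$ is initially at most $CA$. By (9) it stays below $Cm^{4/3}$. The definition of $E$ then bounds $\chi$, and (2) with (9) gives the photon field:

$$|\chi_\pm|\le Cm^{1/3},\qquad\varphi_\pm=Ae^{i\theta_\pm}f_\pm(t)+O(m^{1/3}).\tag{11}$$

*Lower bound.* Choose $t_0$ with $f_+(t_0)f_-(t_0)\neq0$. Choose a fixed interval $\mathcal T\subset[0,T]$ on which $|f_\pm-f_\pm(t_0)|\le|f_\pm(t_0)|/8$. If $b$ exceeds $A^{4/5}$ somewhere in $\mathcal T$, then (4) gives the bound.

Otherwise, (11) shows that for large $A$ we have $|\mu_\pm|\le2A^{4/5}$ on $\mathcal T$. It also shows that $\varphi_\pm$ differs from $Ae^{i\theta_\pm}f_\pm(t_0)$ by a relative error of at most $1/4$.

Cut $\mathcal T$ into pieces of length $\tau=A^{-4/5}/20$. On each piece put $y_\pm=\chi_\pm e^{\int\mu_\pm}$, integrating from its left end. Then

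$$\dot y_\pm=-ig\varphi_\pm e^{\int\mu_\pm},\qquad \Big|\int\mu_\pm\Big|\le\frac1{10}.$$

A fixed real projection of $y_\pm$ therefore grows at speed at least $gA|f_\pm(t_0)|/2$. The inequality $|y_\pm|<gA|f_\pm(t_0)|\tau/12$ can hold for a time of at most $\tau/3$.

During at least a third of each piece, both excitons consequently exceed $cA\tau$ in modulus. Thus $\int_{\mathcal T}I_+I_-\,dt\ge cA^{4/5}$, and (3) gives the lower bound.

*Upper bound.* Let $W=b^2+2\alpha_R(E_+^++E_-^+)$ and $\lambda=\min(2\gamma_R,\gamma)$.

If either $E_\pm$ is positive, the second term on the right of (10) cancels the source of $b^2$. Then $\dot W\le-\lambda W+Cm^{4/3}$.

If neither is positive, then $W=b^2$ and $b|\chi_\pm|\le2g|\varphi_\pm|$. Then $d(b^5)/dt\le-5\gamma_Rb^5+Cm^4$.

Put $Y=W^{5/2}$. Young's inequality gives $CY^{3/5}m^{4/3}\le\eta Y+C_\eta m^{10/3}$ for any $\eta>0$. In both cases, therefore,

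$$\dot Y\le-(\tfrac52\lambda-\eta)Y+C_\eta m^4\tag{12}$$

almost everywhere. Since $Y(0)\le CA^{5/2}$, we obtain $b(T)^5\le Y(T)\le CA^4$. ∎

### 3.2 Loss of phase memory

After the pulse, the coherent fields and the reservoir decay at different rates. The phase is lost if the fields disappear first.

We also treat the initial conditions of Ref. [5], where polaritons are injected directly. We call *polariton kick* an initial state with $|Z(0)|\le CA$ and $|\chi_\pm(0)|\ge cA$, followed by $U=0$.

Fix $b_0\ge\max(1,2\kappa\rho^4)$, large enough for the last claim of Lemma 2 to hold with $S_\pm=0$.

**Theorem 2.** For $U=0$ there is exactly one orbit $X^*$ whose fields stay bounded while $b\to\infty$ as $t\to-\infty$. Normalize its time by $b^*(0)=b_0$.

(i) Let $\gamma_R<2\gamma/5$. After any non-circular pulse of large amplitude there is a time $t_A\ge T$ such that

$$|X(t_A)-X^*(0)|\le C\,A^{\,1-2\gamma/(5\gamma_R)}.\tag{13}$$

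For polariton kicks the same holds whenever $\gamma_R<\gamma$, with the bound $CA^{1-\gamma/\gamma_R}$.

(ii) Let $\gamma_R>2\gamma/5$, and let the pulse leave light in the cavity, $f(T)\ne0$. Then $b\le C(1+|\varphi|)^{4/5}$ for all $t\ge T$. No choice of times $t_A\ge T$ makes $X(t_A)$ converge to $X^*(0)$ as $A\to\infty$.

*Proof.* For $Z\in\mathcal B$ and $b\ge b_0$ we have $-\gamma_Rb\le\dot b\le-\gamma_Rb/2$. We may therefore use $s=-\gamma_R^{-1}\ln b$ as time. If $\dot Z=H(Z,b)$, then

$$\frac{dZ}{ds}=H+\kappa I_+I_-\,\frac{H}{b-\kappa I_+I_-}.$$

The fraction and its $Z$-derivative are bounded uniformly in $b\ge b_0$. The $Z$-derivative of the last term is thus $O(|\chi|^2)$. It follows that (7) holds in the variable $s$ for two solutions compared at equal $b$.

By (6), a solution that is in $\mathcal B$ at time $t_1$ has $|\chi|\le Ce^{-\gamma(t-t_1)/2}+C/b$. Hence $\int|\chi|^2ds\le C$ down to $b=b_0$. Any two solutions that lie in $\mathcal B$ at the level $b_1$ therefore obey

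$$|Z(b)-Z'(b)|\le C\,(b/b_1)^{\gamma/(2\gamma_R)},\qquad b_0\le b\le b_1.\tag{14}$$

Solutions started from $(Z_\infty,b_1)$ form a Cauchy family as $b_1\to\infty$. Their limit is $X^*$, which takes an infinite time to come from $b=\infty$ by (4). Any orbit with fields bounded in the past lies in $\mathcal B$, again by (4), so (14) gives uniqueness.

(i) By (4), the fields are in $\mathcal B$ at a time $t_1=(2/\gamma)\ln A+O(1)$. By (4) and Theorem 1,

$$b(t_1)\ge cA^{4/5-2\gamma_R/\gamma}\to\infty .$$

Let $t_A$ be the time at which $b$ then reaches $b_0$. Comparison with $X^*$ in (14) gives (13).

For a polariton kick, $|\chi_\pm|$ decreases at a rate of at most $CA^3$. Both amplitudes stay of order $A$ for a time $cA^{-2}$, which produces $b\ge cA^2$. The same argument applies with $2$ in place of $4/5$.

(ii) Now $5\lambda/2>2\gamma$, so (9) and (12) give $b\le Cm^{4/5}$. For $t\ge T$, $A|f(t)|$ is a nonzero constant times $m-1$. Thus (11) gives $m\le C(1+|\varphi|)$, and the first claim follows.

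Suppose $X(t_A)\to X^*(0)$. Then $m(t_A)$ is bounded, so $t_A\to\infty$. Hence $X(t_A-t)\to X^*(-t)$ for every $t>0$. The first claim then bounds $b^*$ for all negative times, a contradiction. ∎

In case (ii), the pulse phase can still be read in the cavity after the reservoir has decayed. At the time when $m$ equals a large fixed value, the state lies in a bounded set independent of $A$. By (11), its photon field still follows the phase of the pulse.

In Refs. [3,5], $\gamma_R=\gamma/5$, which belongs to case (i). The memory of the phase, the polarization and the stored state then falls at least as fast as $A^{-1}$ for optical pulses, and as $A^{-4}$ for polariton kicks.

### 3.3 Reliability of the linear state

Basins of attraction are open, so Theorem 2 has the following consequence.

**Corollary.** In case (i), suppose that $X^*$ converges to an asymptotically stable steady state. Then there is a finite $A_0$ such that all $A\ge A_0$ write this state, for all $\theta_\pm$ and all prior states in $K$.

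The error probability is then exactly zero for any distribution of the phases. The direction-dependent fluctuations reported in Ref. [5] can only be a finite-amplitude effect in this situation.

For $F_+=F_-$, uniqueness makes $X^*$ symmetric under spin exchange. We identify its endpoint for a long-lived, weakly interacting reservoir. We let $\gamma_R$ and $\alpha_R$ decrease together at fixed $\kappa$, which leaves all steady states unchanged.

**Theorem 3.** Assume a linear pump, (L1) and (L2). There is $\gamma_*>0$ such that, for $\gamma_R<\gamma_*$ at fixed $\kappa$, the state $X_L$ is asymptotically stable and $X^*(t)\to X_L$. Every sufficiently strong non-circular pulse then writes $X_L$, for all phases and all prior states in $K$.

*Proof.* Take $\gamma_*\le2\gamma/5$ and work in the symmetric subspace. Apply (8) to the branch of Section 2.2, with $\xi=b$ in an interval $[b_L-\eta,b_0]$. In the tube,

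$$\dot b=-\gamma_R[b-\kappa I(b)^2]+O(\gamma_R|z|).$$

Since $I(b)$ decreases, $(b-b_L)[b-\kappa I(b)^2]\ge(b-b_L)^2$. The flow points inward at both ends of a thin tube. By (8), that tube is invariant for small $\gamma_R$. Inside it,

$$\frac d{dt}\big[V+(b-b_L)^2\big]\le-\tfrac12|z|^2-2\gamma_R(b-b_L)^2+C\gamma_R|z|\big(|z|+|b-b_L|\big).$$

The right side is negative definite for small $\gamma_R$. Thus $X_L$ attracts the tube exponentially, and its symmetric linearization is Hurwitz. Together with (L2), this gives stability in the full phase space.

By Lemma 2, the flow frozen at $b_0$ carries all symmetric fields of $\mathcal B$ into the interior of the tube in a fixed time. During that time the true $b$ changes by $O(\gamma_R)$. Hence $X^*$ also enters the tube when $\gamma_R$ is small. The corollary completes the proof. ∎

## 4. Tailoring the pulse to each spin state

In the regime of Theorem 3, even a nearly circular pulse writes the linear state once it is strong enough. The circular states call for another method. The method below also removes the condition on the lifetime ratio.

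### 4.1 Controls that do not depend on the phase

**Lemma 3.** Let $S_\pm,R\ge0$ be bounded and piecewise continuous on $[0,T]$, let $K$ be compact, and let $\epsilon>0$. There is a smooth pulse $u$, supported in $[0,T]$, with the following property. For all $\theta_\pm$ and all initial states in $K$, the physical model driven by $U_\pm=e^{i\theta_\pm}u_\pm$ ends within $\epsilon$ of the solution of (1)–(3) with inputs $S_\pm,R$ and $U=0$.

*Proof.* We first eliminate $R$. Divide $[0,T]$ into $n$ equal parts. Let $r_n\ge0$ have one rectangular spike of width $T/n^2$ in each part, with $\alpha_R\beta\int r_n^2=\int R$ over that part. Replace $(S_\pm,R)$ by $(S_\pm+r_n,0)$.

By the Cauchy–Schwarz inequality, $\int r_n\to0$. The primitive of $\alpha_R\beta r_n^2$ converges uniformly to that of $R$. Gronwall's inequality, applied to $Z$ and $b-\alpha_R\beta\int_0^tr_n^2$, shows that the solutions converge uniformly on $K$.

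By approximation in $L^2$, we may then assume $S_\pm=s_\pm^2$, with $s_\pm$ smooth and vanishing near $0$ and $T$. Put

$$a_+=s_+e^{-i\nu t},\quad a_-=s_-e^{-2i\nu t},\quad p_\pm=\frac{i\dot a_\pm}g,\quad u_\pm=\dot p_\pm+(\tfrac\gamma2+i\Delta_c)p_\pm+iga_\pm .$$

In the physical model, substitute $\chi_\pm=y_\pm+e^{i\theta_\pm}a_\pm$ and $\varphi_\pm=q_\pm+e^{i\theta_\pm}p_\pm$. All terms that grow with $\nu$ cancel:

$$\dot y_\pm=-\mu_\pm\chi_\pm-igq_\pm,\qquad\dot q_\pm=-(\tfrac\gamma2+i\Delta_c)q_\pm-igy_\pm+F_\pm .$$

These equations and the reservoir equation are smooth, and periodic in $\nu t$. The first-order averaging theorem [8] states that their solutions differ from those of the averaged equations by $O(1/\nu)$ on a fixed interval. The error is uniform on compact sets of initial data and parameters. The averages are

$$\langle|\chi_\pm|^2\chi_\pm\rangle=(|y_\pm|^2+2S_\pm)y_\pm,\qquad\langle|\chi_\mp|^2\chi_\pm\rangle=(|y_\mp|^2+S_\mp)y_\pm,$$

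$$\langle|\chi_+\chi_-|^2\rangle=(|y_+|^2+S_+)(|y_-|^2+S_-).$$

They do not depend on $\theta_\pm$, and they give (1)–(3). At both ends of the pulse, $(y,q)=(\chi,\varphi)$. Taking $\nu$ large completes the proof. ∎

### 4.2 Writing the three states

We take a linear pump. For the circular states, we require three positive numbers $j,x_m,b_m$. They will bound the minority intensity, the total majority intensity and the blueshift along the protocol. With

$$G=\Gamma+\beta j,\qquad e=d-b_m-\alpha j,\qquad h=\max(0,\,2\alpha x_m+b_m-d),$$

the conditions are

$$\alpha j<\min(e,\beta x_m),\qquad\kappa x_mj<b_m,\tag{C1}$$

$$2(d+G)G^2<\alpha P,\qquad x_mG^2+\frac{4h^3}{27\alpha}<P,\tag{C2}$$

$$x_mj\,[(\Gamma+\beta x)^2+e^2]\ge Px\quad\text{for all }x\ge x_m.\tag{C3}$$

**Theorem 4.** Under (C1)–(C3), the physical model has a steady state $X_+$ with $I_+>x_m$ and $I_-<j$, and its mirror image $X_-$, with the property below. Under (L1), $X_L$ has the same property.

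For every compact set $K$ and every $\epsilon>0$, one pulse shape brings every state of $K$ within $\epsilon$ of the target, for all $\theta_\pm$. If the target is asymptotically stable, it is therefore written with zero error probability.

*Proof.* By Lemma 3, it suffices to construct inputs $S_\pm,R\ge0$.

*Reset.* Apply a large constant $S_+=S$, with $S_-=R=0$. Once the fields are in $\mathcal B$, Lemma 2 gives $|Z-Z_\infty|\le Ce^{-\gamma t/2}+C/S$. The source term in (3) is then at most $C(Se^{-\gamma t}+1/S)$. A large $S$ applied for long enough thus brings all of $K$ arbitrarily close to $X_0=(Z_\infty,0)$.

By continuous dependence on initial data, it remains to steer the single point $X_0$ in finite time. Inputs may consequently be defined by a feedback law. They are evaluated once along the trajectory from $X_0$ and then applied as fixed functions of time, so no measurement is involved. In particular, we may prescribe $b(t)$ as long as

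$$R=\dot b+\gamma_R\big[b-\kappa(I_++S_+)(I_-+S_-)\big]\ge0.\tag{15}$$

*Linear state.* Keep $S_\pm=0$, so that the fields stay symmetric. Raise $b$ to $b_0$ with a slope of at least $\gamma_R\kappa\rho^4$, and hold it there. Condition (15) holds, and by Lemma 2 the fields approach the branch of Section 2.2.

Then lower $b$ slowly to $b_L+\eta$. On this interval $b-\kappa I(b)^2\ge\eta$. By (8), a slow enough ramp keeps the fields in a thin tube and preserves (15). For small $\eta$, the final state is as close to $X_L$ as required.

*Circular state: frozen equilibria.* Use $S_+=S$ and the feedback law $S_-=J-I_-$, with $0<J\le j$ and $0\le b\le b_m$. The majority spin then has a prescribed loss $\beta J$ and no longer depends on the minority field. With $x=I_++S$, Eq. (5) becomes

$$I_+[(\Gamma+\beta J)^2+D^2]=P,\qquad D=\alpha(I_++2S)+b-d,\tag{16}$$

$$I_-[(\Gamma+\beta x)^2+(d-b-2\alpha J+\alpha I_-)^2]=P.\tag{17}$$

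The left side of (16) increases with $I_+$ where $D\ge0$. If $0\le D\le G$, then $I_+\le(d+G)/\alpha$, and this side is below $P$ by (C2). There is thus exactly one solution with $D\ge0$, and it has $D>G$. It is smooth and decreases with $b$. Moreover,

$$\frac{\partial\ln I_+}{\partial\ln J}=-\frac{2\beta J(\Gamma+\beta J)}{(\Gamma+\beta J)^2+D^2+2\alpha DI_+}>-1,$$

so $JI_+$ and $Jx$ increase with $J$.

We also have $x>x_m$. Otherwise $I_+\le x_m$ and $0\le D\le h-\alpha I_+$. Then (16) would give $P\le x_mG^2+4h^3/(27\alpha)$, contrary to (C2).

By (C1), $d-b-2\alpha J>0$. The left side of (17) therefore increases with $I_-$, and its solution is unique. Call $(S,J,b)$ *admissible* if $\kappa xJ<b$ and $I_-<J$. The latter inequality is equivalent to

$$J[(\Gamma+\beta x)^2+(d-b-\alpha J)^2]>P.\tag{18}$$

At an admissible point, the Jacobian of the frozen feedback system is block triangular. The majority block is Hurwitz by Lemma 1, with $\ell=\beta J$, $\tilde\Delta=D+\alpha I_+$ and $|\zeta|=\alpha I_+$. In the minority block the norm decays, because the coefficient of $w^*$ has modulus $\alpha I_-<\alpha j<\beta x$. By (8), any compact, piecewise smooth, admissible path can be followed slowly, with $S_-\ge0$ and $R\ge0$.

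*Circular state: the path.* It has three parts.

1. Keep $b=b_m$ and lower $S$ from a large value $S_0$ to $0$. Define $J(S)\in(0,j)$ by $xJ=x_mj$. The solution is unique and smooth by the monotonicity above. Conditions (C1) and (C3) make these points admissible.
2. At $S=0$ and $J=J(0)$, lower $b$ to the unique root $b(J)$ of $b=\kappa I_+J$. The left side of (18) only increases.
3. Lower $J$ along $b=b(J)$, which stays in $(0,b_m)$ because $JI_+$ increases with $J$. The left side of (18) tends to zero with $J$. There is thus a first value at which $I_-=J$.

At the endpoint, $S_\pm=0$ and $b=\kappa I_+I_-$. It is a steady state of the physical model, which we call $X_+$. To keep all inequalities strict, we stop just before it and replace $b(J)$ by $b(J)+\eta$, with $\eta$ small.

It remains to reach the start of the path from $X_0$. Let $\sigma\in(0,J(S_0))$ be the value of $J-I_-$ there. Apply the constants $S_+=S_0$ and $S_-=\sigma$. Raise $b$ to $b_m$ with slope $\gamma_Rb_m$, and hold it.

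By (6), $I_\pm=O(S_0^{-2})$ throughout. Since $\sigma<x_mj/S_0$,

$$\kappa(I_++S_0)(I_-+\sigma)\le\kappa x_mj+O(1/S_0)<b_m$$

for large $S_0$, so (15) holds. The start of the path is an equilibrium for these constant inputs. By Lemma 2 it attracts the fields, after which we switch on the feedback law. Exchanging the spins gives $X_-$. ∎

### 4.3 Parameters of the experiment

Ref. [3] uses $\alpha_1=10\ \mu\text{eV}\,\mu\text{m}^2$, $\alpha_R=0.04\,\alpha_1$, $\beta=0.015\ \mu\text{m}^2\text{ps}^{-1}$, $\gamma=5\gamma_R=0.05\ \text{ps}^{-1}$ and $\Omega=3.5$ meV. The exciton and photon are degenerate in its model, and the laser is $0.4$ meV above the lower polariton. We drop its small $\alpha_2$ and polarization splitting, as Ref. [5] does. In units of ps and μm,

$$\alpha=0.01519,\qquad\kappa=9.116\times10^{-4},\qquad\Gamma=0.0670,\qquad d=1.395 .$$

We choose the pump $P=14$, that is, $F_0^2=8.33$.

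For the linear state, substitution in (5) gives $34.7<I_L<34.9$ and $D_L>0.229$, so (L1) holds. So does (L2), since its left side exceeds $0.29$ and its right side is below $0.28$.

For the circular states take $j=10.7$, $x_m=60$ and $b_m=0.6$. Then $G=0.2275$, $e=0.632$ and $h=1.028$.

- (C1) reads $0.163<0.632$ and $0.585<0.6$.
- (C2) reads $0.168<0.213$ and $13.7<14$.
- In (C3), the ratio $[(\Gamma+\beta x)^2+e^2]/x$ increases for $\beta x>0.636$, while $\beta x_m=0.9$. At $x=x_m$ the condition reads $14.28\ge14$.

Theorems 1, 2(i) and 4 therefore apply to this material, at its stated reservoir lifetime.

## 5. Conclusion

A strong non-circular pulse leaves a reservoir proportional, within constant factors, to the $2/5$ power of its energy. When $\gamma_R<2\gamma/5$, the whole problem of strong-pulse reliability reduces to the fate of one orbit. When $\gamma_R>2\gamma/5$, the light outlasts the reservoir and this reduction fails. For a slow reservoir the orbit ends in the bright linear state, which is then written without error whatever the polarization direction. Shaped pulses reach all three bright states for all phases.

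These results concern the noiseless mean-field equations, which neglect exciton saturation. The thresholds $A_0$ and $\gamma_*$ have not been evaluated, so we do not claim that Theorem 3 covers $\gamma_R=\gamma/5$. The pulses of Theorem 4 are not optimized in power or duration. The stability of its targets, needed for permanent storage, is proved here only for $X_L$ in the regime of Theorem 3.
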